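\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ah}{\widehat{\mathrm{A}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\kccw}{K-ccw_2}
\DeclareMathOperator{\acw}{\widehat{A}-ccw_2}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

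\begin{document}

\title[The cowaist inequality on complete foliated manifolds]{A short proof of the cowaist inequality on complete foliated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,F)$ be a foliated manifold with a complete Riemannian metric, and suppose that $TM$ or $F$ is spin. Su and Wang bounded the infimum of the leafwise scalar curvature in terms of the $\widehat{\mathrm{A}}$-cowaist of $(M,F)$. We give a short self-contained proof of their inequality, with the same constant. It treats the two spin conditions together, and its only analytic step is a pointwise estimate for a deformed Dirac operator on a closed manifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $M$ be a connected oriented Riemannian manifold of even dimension. Gromov's $\mathrm{K}$-cowaist, introduced in \cite[\S 4]{Gr96} under the name $\mathrm{K}$-area, measures how small the curvature of a vector bundle over $M$ can be when one of its Chern numbers is nonzero. On a complete spin manifold, a positive lower bound for the scalar curvature gives an upper bound for the $\mathrm{K}$-cowaist \cite[\S 5$\frac14$]{Gr96}. Su and Wang \cite{SW} extended this to the leafwise scalar curvature of a foliation, allowing bundles over arbitrary coverings of $M$. The purpose of this paper is to give a short proof of their theorem.

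We first recall the setting. Let $F\subseteq TM$ be an integrable subbundle of rank $q$, with the restricted metric, and let $k^F$ be the scalar curvature of its leaves. Consider a covering $\widetilde M\to M$, with the lifted metric and the lifted foliation $\widetilde F$, and a Hermitian vector bundle $E\to\widetilde M$ with a Hermitian connection. We require $E$ to be \emph{trivial at infinity}: outside a compact set it is isomorphic, with its metric and connection, to a trivial bundle. Write $R^E$ for its curvature, and set
\[
\|R^E_{\widetilde F}\|=\sup\big\{|R^E(v,w)| : x\in\widetilde M,\ v,w\in\widetilde F_x \text{ orthonormal}\big\}.
\]
Here and below, the norm of an endomorphism of a Hermitian bundle is the operator norm.

\begin{defn}[\cite{SW}]
The \emph{$\Ah$-cowaist} $\acw(M,F)$ is the supremum of $\|R^E_{\widetilde F}\|^{-1}$ over all pairs $(\widetilde M,E)$ such that
\[
\int_{\widetilde M}\Ah(T\widetilde M)\big(\ch(E)-\rk(E)\big)\neq0.
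\]
The \emph{$\mathrm{K}$-cowaist} $\kccw(M,F)$ is the supremum of the same quantity over all pairs such that $E$ has a nonzero Chern number. An empty supremum is $0$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{SW}}]\label{thm:main}
Suppose that the metric of $M$ is complete and that $TM$ or $F$ is spin. Then
\[
\inf(k^F)\le\frac{2q(q-1)}{\acw(M,F)}.
\]
\end{thm}

In \cite{SW}, both $\dim M$ and $q$ are made even by taking products with circles. This changes neither $k^F$ nor the hypotheses, so the statement above covers those cases. Our proof does not use the parity of $q$.\footnote{Hence for odd $q$ one may keep the original $q$ in the constant, since passing from $F\oplus TS^1$ back to $F$ cannot decrease the cowaist.} We assume $q\ge2$, as otherwise $k^F=0$.

The two cowaists are related by an observation of Gromov \cite[\S 5$\frac38$]{Gr96}. We include its proof for completeness; it is not needed for Theorem~\ref{thm:main}.

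\begin{prop}\label{prop:K}
If $\dim M=2d$, then $\kccw(M,F)\le d(d+1)\acw(M,F)$.
\end{prop}

\begin{proof}
If $E$ has a nonzero Chern number, then $\int\ch_{j_1}(E)\cdots\ch_{j_s}(E)\ne0$ for some positive integers $j_i$ with sum $d$. The Adams operations satisfy $\ch(\Psi^tE)=\sum_jt^j\ch_j(E)$. Therefore
\[
\int_{\widetilde M}\Ah(T\widetilde M)\prod_{i=1}^s\big(\ch(\Psi^{t_i}E)-\rk(E)\big)
\]
is a nonzero polynomial of degree at most $d$ in $t_1,\dots,t_s$, and so it is nonzero at some point of $\{1,\dots,d+1\}^s$. At that point, $\prod_i(\Psi^{t_i}E-\rk(E))$ is an integer combination, of total rank zero, of tensor products of exterior powers of $E$. Each of these is trivial at infinity and is a parallel subbundle of some $E^{\otimes j}$ with $j\le d(d+1)$. One of them, say $J$, must satisfy $\int\Ah(T\widetilde M)(\ch(J)-\rk(J))\ne0$, and we have $\|R^J_{\widetilde F}\|\le d(d+1)\|R^E_{\widetilde F}\|$.
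\end{proof}

Together with Theorem~\ref{thm:main}, this gives the qualitative result of \cite{SW}.

\begin{thm}
Suppose that the metric of $M$ is complete, that $TM$ or $F$ is spin, and that $\kccw(M,F)=+\infty$. Then $\inf(k^F)\le0$.
\end{thm}

\subsection{A discussion about the proofs}

The proof in \cite{SW} follows Zhang \cite{Z17} and Su--Wang--Zhang \cite{SWZ}. It deforms a sub-Dirac operator \cite{LZ} on the Connes fibration \cite{Co86} and quotes the adiabatic estimates of those papers. It then patches local estimates with cut-off functions, attaches an auxiliary bounding manifold, and computes the index through a homotopy of pseudodifferential operators. The case where $F$ is spin is referred to a separate construction in \cite[\S 2.5]{Z17}.

The closest recent works are those of Chen \cite{Ch} and Chen--Su \cite{CS}, who use Callias-type operators and boundary value problems, and of Su--Yi \cite{SY}, who use Kasparov products. They obtain sharp distance estimates and higher index results, which we do not address. They too rely on adiabatic estimates for sub-Dirac operators.

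Our argument also takes place on the Connes fibration. It is shorter for three reasons.
\begin{enumerate}[label=(\alph*)]
\item All twisting bundles and their connections are fixed before the metric is rescaled. The only limit that requires an argument is then that of the scalar curvature, and it follows from a change of coordinates.
\item A single potential handles the noncompactness of both the base and the fibers. After one doubling, the zeroth order term in the Lichnerowicz formula is positive at every point of a closed manifold. No cut-off of sections, boundary condition, pseudodifferential operator or analysis on an open manifold is needed.
\item The two spin conditions differ only in the choice of one integer.
\end{enumerate}

Several ideas are taken from earlier work. The fibration and its fiberwise Thom class are due to Connes \cite{Co86}. The rescaling at two speeds and the deformation by a radial vector field are due to Zhang \cite{Z17}, and the two parts of Lemma~\ref{lem} are versions of \cite[Proposition 1.4 and Lemma 2.1]{Z17}. The radial field is used without normalization in \cite{SY} as well. Gromov \cite[\S 6.5]{Gr23} describes the rescaling as a blow-up converging to a product and sketches its use on the Connes fibration; our proof of Lemma~\ref{lem}(i) writes this out in coordinates. The deformation by a trivialization at infinity comes from \cite{Z20}, and twisting by bundles associated with $TM/F$ comes from \cite{LZ,Z17}. The potential in Step 3 adapts the long neck argument of Cecchini \cite{Ce} (see also \cite{CZ}), whose use for foliations was suggested in \cite{Gr23} and carried out in \cite{Ch,CS}.

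We quote three standard results, each stated where it is used: the Lichnerowicz formula, the Atiyah--Singer theorem on a closed manifold, and the formula for the Chern character of the Thom class.

\section{Proof of Theorem \ref{thm:main}}

Suppose that the theorem is false. Then some pair $(\widetilde M,E)$ in the definition of $\acw(M,F)$ satisfies $\inf(k^F)>2q(q-1)\|R^E_{\widetilde F}\|$. Passing to a double covering if necessary, we may assume that $T\widetilde M/\widetilde F$ is oriented. The covering is complete and inherits the spin condition, so we rename it $(M,F)$. We now have
\begin{itemize}
\item a bundle $E\to M$, trivial outside a compact set $K$, with
\begin{equation}\label{eq:nonzero}
\int_M\Ah(TM)\big(\ch(E)-\rk(E)\big)\ne0;
\end{equation}
\item a constant $\eta>0$ with
\begin{equation}\label{eq:gap}
\frac{k^F}{4}-\frac{q(q-1)}{2}\|R^E_F\|\ge4\eta^2\quad\text{on }M.
\end{equation}
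\end{itemize}

The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item On the Connes fibration $\mM$ we define metrics $g_\eps$, bundles $N$ and $\mE$, and an endomorphism $\Phi$ of $\mE$ that is invertible outside a compact set $Z$.
\item We choose the parameters so that on $Z$ the curvature term is positive and $\nabla\Phi$ is small.
\item We double a neighborhood of $Z$ and obtain a Dirac operator whose index is nonzero by \eqref{eq:nonzero} and zero by (ii).
\end{enumerate}

\subsubsection*{Step 1.}
Let $U$ be the direct sum of $TM/F$ and a trivial bundle, chosen so that $n=\rk(U)$ is a positive multiple of $4$. Take a foliation chart $(x,y)$, whose plaques are the sets $y=\mathrm{const}$. The classes of the $\partial/\partial y^\mu$, together with the standard frame of the trivial summand, form a frame of $U$. The transition matrices between such frames are constant along plaques. Patching the trivial connections by a partition of unity therefore gives a connection $\nabla^U$, a Bott connection, whose connection form in every chart involves only the $\dd y^\mu$.

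Let $\pi:\mM\to M$ be the bundle whose fiber at a point consists of all inner products on the fiber of $U$. It has local coordinates $(x,y,p)$, where $p$ is a positive definite matrix. The bundle $\mU=\pi^*U$ carries a tautological metric, which we also call $p$. Let $V\to\mM$ be the bundle of $p$-self-adjoint endomorphisms of $\mU$, with the metric $|B|^2=\tr(B^2)$. Define a $V$-valued one-form $\theta$ on $\mM$ by
\[
p\big(\theta(v)\,\cdot\,,\,\cdot\,\big)=(\pi^*\nabla^U)_v\,p.
\]
In a chart, summing over repeated indices,
\begin{equation}\label{eq:theta}
\theta=p^{-1}\dd p+b_\mu\,\dd y^\mu
\end{equation}
for some smooth matrices $b_\mu(x,y,p)$. In particular, $\theta$ maps $\ker\pi_*$ isomorphically onto $V$. Hence $T\mM=\mF\oplus\ker\pi_*\oplus\mH$, where
\[
\mF=\{v\in\ker\theta:\pi_*v\in F\},\qquad \mH=\{v\in\ker\theta:\pi_*v\perp F\}.
\]
By \eqref{eq:theta}, $\mF$ is spanned by the $\partial/\partial x^i$. Its plaques are the sets on which $y$ and $p$ are constant.

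We equip $\mU$ with the connection $\pi^*\nabla^U+\theta/2$, which preserves $p$. Its connection form vanishes on each plaque of $\mF$. Thus \emph{$\mU$ and all bundles associated with it are flat along $\mF$.}

For $w\in TM$, let $w^F$ be its orthogonal projection to $F$ and $[w]$ its class in $TM/F\subseteq U$. For $\eps>0$, define a Riemannian metric on $\mM$ by
\[
g_\eps(v,v)=|(\pi_*v)^F|^2+\eps^{-2}|\theta(v)|^2+\eps^{-4}p\big([\pi_*v],[\pi_*v]\big).
\]
If $\{f_i\}$, $\{v_\alpha\}$ and $\{w_\mu\}$ are $g_1$-orthonormal bases of $\mF$, $\ker\pi_*$ and $\mH$ at a point, then
\begin{equation}\label{eq:frame}
\{e_a\}=\{f_i,\ \eps v_\alpha,\ \eps^2w_\mu\}
\end{equation}
is a $g_\eps$-orthonormal basis. Nothing else in this step depends on $\eps$.

Next we describe the Thom class. Fix a metric $h$ on $U$, and let $V_0\to M$ be the bundle of $h$-self-adjoint endomorphisms of $U$. Both $V$ and $V_0$ are associated with the representation of $SO(n)$ on symmetric matrices, whose dimension $n(n+1)/2$ is even. A full turn in one plane of $\mathbf R^n$ acts in this representation by two turns in one plane and one turn in each of $n-2$ others. The total is even, so the representation lifts to the spin group. Hence $V_0$ is spin, and $V$ has a spinor bundle $S(V)=S_+(V)\oplus S_-(V)$ associated with $\mU$. We write $\tau_V$ for its grading, and $\widehat c$ for $\sqrt{-1}$ times Clifford multiplication. Thus $\widehat c(B)$ is odd and self-adjoint, with $\widehat c(B)^2=|B|^2$.

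Define sections $A$ and $\sigma$ of $V$ by
\[
h=p(A\,\cdot\,,\,\cdot\,),\qquad \sigma=\log A.
\]
The endomorphism $\log A$ is also $h$-self-adjoint, and $p\mapsto\log A$ is a fiber-preserving diffeomorphism $\mM\to V_0$, with inverse $B\mapsto h(e^{-B}\,\cdot\,,\,\cdot\,)$. The isometry $A^{1/2}:(\mU,h)\to(\mU,p)$ identifies $\pi^*V_0$ with $V$. Since it commutes with $\log A$, it takes the tautological section of $\pi^*V_0$ to $\sigma$. So $(S(V),\widehat c(\sigma))$ represents the $K$-theory Thom class of $V_0$, and
\begin{equation}\label{eq:TM}
T\mM\cong\pi^*(TM\oplus V_0).
\end{equation}

Put $E_+=E$, and let $E_-$ be the trivial bundle of the same rank. Over $M\setminus K$, the trivialization of $E$ and its inverse define an odd, self-adjoint, parallel involution $W$ of $E_+\oplus E_-$. Since $M$ is complete, there is a compactly supported smooth function $\chi:M\to[0,1]$ with
\[
\chi=1\text{ near }K,\qquad |\dd\chi|\le\frac{\eta}{3q}.
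\]
Then $(1-\chi)W$ is smooth on all of $M$. For $\delta>0$, set
\[
\mE=S(V)\otimes\pi^*(E_+\oplus E_-),\qquad
\Phi=\delta\,\widehat c(\sigma)\otimes1+\tau_V\otimes\pi^*\big((1-\chi)W\big).
\]
Give $\mE=\mE_+\oplus\mE_-$ the product grading. Then $\Phi$ is odd and self-adjoint. Its two terms anticommute, so
\[
\Phi^2=r^2,\qquad\text{where } r=\big(\delta^2|\sigma|^2+(1-\chi\circ\pi)^2\big)^{1/2}.
\]
In particular, $r\ge1$ outside the compact set
\[
Z=\pi^{-1}(\supp\chi)\cap\{\delta|\sigma|\le1\}.
\]

It remains to use the spin condition. Let $\pm z_1,\dots,\pm z_{n/2}$ be the Chern roots of $U\otimes\mathbf C$. The class $\ch(S(U))=\prod_i2\cosh(z_i/2)$ is defined whether or not $U$ is spin. For an integer $l\ge0$, put
\[
I(l)=\int_M\Ah(TM)\ch(S(U))^l\big(\ch(E)-\rk(E)\big).
\]
Since $2^{-n/2}\ch(S(U))-1$ is nilpotent, $2^{-nl/2}I(l)$ is a polynomial in $l$. It is nonzero at $l=0$ by \eqref{eq:nonzero}. If $TM$ is spin, take $l=0$. Otherwise $F$ is spin, and we take an odd $l$ with $I(l)\ne0$. In that case $TM\oplus U^{\oplus l}$ is stably isomorphic to $F\oplus U^{\oplus(l+1)}$, which is spin because $U$ is oriented and $l+1$ is even. Set $N=\mU^{\oplus l}$. By \eqref{eq:TM}, in both cases
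\begin{equation}\label{eq:l}
T\mM\oplus N\text{ is spin},\qquad I(l)\ne0.
\end{equation}

\subsubsection*{Step 2.}
Let $k_\eps$ be the scalar curvature of $g_\eps$.

\begin{lemma}\label{lem}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $\eps\to0$, $k_\eps$ converges to $\pi^*k^F$ uniformly on compact subsets of $\mM$.
\item There is a constant $C_0$ such that $|\nabla_f\sigma|\le C_0$ for every unit vector $f\in\mF$ at every point of $\pi^{-1}(\supp\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a chart, let $g_{ij}(x,y)$ be the metric of the leaves, and write $(\partial/\partial y^\mu)^F=a^i_\mu\,\partial/\partial x^i$. Given $(y_0,p_0)$, introduce new coordinates $(x,\bar y,\bar p)$ by
\[
y=y_0+\eps^2\bar y,\qquad p=p_0+\eps\bar p.
\]
By \eqref{eq:theta},
\begin{multline*}
g_\eps=g_{ij}\,(\dd x^i+\eps^2a^i_\mu\,\dd\bar y^\mu)(\dd x^j+\eps^2a^j_\nu\,\dd\bar y^\nu)\\
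+\tr\big((p^{-1}\dd\bar p+\eps\,b_\mu\,\dd\bar y^\mu)^2\big)+p_{\mu\nu}\,\dd\bar y^\mu\dd\bar y^\nu,
\end{multline*}
with all coefficients evaluated at $(x,y_0+\eps^2\bar y,p_0+\eps\bar p)$. This expression is smooth in $(x,\bar y,\bar p,y_0,p_0,\eps)$, including at $\eps=0$. There it is the Riemannian product of the plaque $y=y_0$ of $F$ and a metric with constant coefficients. Scalar curvature is a smooth function of the $2$-jet of the metric. Evaluating at $\bar y=\bar p=0$, we find that $k_\eps(x,y_0,p_0)$ extends to $\eps=0$ as a smooth function of $(x,y_0,p_0,\eps)$, with value $k^F(x,y_0)$. This proves (i).

(ii) By compactness, there is a constant $C$ with $-Ch\le\nabla^U_wh\le Ch$ for all unit vectors $w\in F$ over $\supp\chi$. Along a plaque of $\mF$, choose a $p$-orthonormal frame of $\mU$ with constant coefficients in the chart. It is parallel, and it is the pull-back of a $\nabla^U$-parallel frame along a plaque of $F$. In this frame $A$ is the matrix of $h$, and its derivative $\dot A$ in the direction $f$ is the matrix of $\nabla^U_{\pi_*f}h$. Thus $-CA\le\dot A\le CA$. Differentiating $\log A=\int_0^\infty\big((1+t)^{-1}-(A+t)^{-1}\big)\dd t$ gives
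\[
\nabla_f\sigma=\int_0^\infty(A+t)^{-1}\dot A\,(A+t)^{-1}\,\dd t.
\]
Since $\int_0^\infty A(A+t)^{-2}\,\dd t=1$, it follows that $-C\le\nabla_f\sigma\le C$. So we can take $C_0=\sqrt n\,C$.
\end{proof}

Fix $\delta>0$ with $\delta C_0\le\eta/(3q)$. This fixes $\Phi$ and $Z$. Since $W$ is parallel, on $Z$ we have
\begin{equation}\label{eq:leaf1}
\sum_{i=1}^q|\nabla_{f_i}\Phi|\le q\big(\delta C_0+\sup|\dd\chi|\big)\le\frac{2\eta}{3}.
\end{equation}
Let $R$ be the curvature of $S(N)\otimes\mE$. The spinor bundle $S(N)$ may exist only locally, but the norms $|R(v,w)|$ are well defined. As $S(N)$ and $S(V)$ are flat along $\mF$, only $E$ contributes to $R(f_i,f_j)$. Hence
\begin{equation}\label{eq:leaf2}
\sum_{i<j}|R(f_i,f_j)|\le\frac{q(q-1)}{2}\|R^E_F\|.
\end{equation}

The tensors $\nabla\Phi$ and $R$ do not depend on $\eps$, and they are bounded on the compact set $Z$. Replacing $\{f_i\}$ by the full basis \eqref{eq:frame} therefore changes the left sides of \eqref{eq:leaf1} and \eqref{eq:leaf2} by $O(\eps)$, uniformly on $Z$. By \eqref{eq:gap} and Lemma~\ref{lem}(i), we can fix $\eps$ so small that
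\begin{equation}\label{eq:key}
\sum_a|\nabla_{e_a}\Phi|\le\eta,\qquad
\frac{k_\eps}{4}-\sum_{a<b}|R(e_a,e_b)|>3\eta^2\qquad\text{on }Z.
\end{equation}

\subsubsection*{Step 3.}
Choose a compact domain $\Omega\subseteq\mM$ with smooth boundary whose interior contains $Z$. Let $Y$ be its double, oriented compatibly with $\Omega$. It is a closed manifold of even dimension. Extend $N$ and $\mE_-$ to $Y$ by doubling. Since $TY$ is stably isomorphic to the double of $T\Omega$, the bundle $TY\oplus N$ is spin by \eqref{eq:l}.

Over $\Omega\setminus Z$, the unitary map $\Phi/r$ identifies $\mE_+$ with $\mE_-$. We extend $\mE_+$ to $Y$ by gluing it to $\mE_-|_{Y\setminus Z}$ along this map. Extending $r$ by a smooth function that is at least $1$ on $Y\setminus Z$ then extends $\Phi$, and $\Phi^2=r^2$ still holds. Finally, extend $g_\eps$ and the metric connections on $N$ and $\mE_\pm$ in any way from a neighborhood of $Z$ to $Y$. Note that $\{r<1\}\subseteq Z$.

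Let $D$ be the Dirac operator of $Y$ acting on $S(TY\oplus N)\otimes\mE$. Locally, it is the spin Dirac operator twisted by $S(N)\otimes\mE$. The chirality operator $\tau$ of $S(TY)$ is globally defined and parallel, and it anticommutes with Clifford multiplication $c(v)$ for $v\in TY$. We grade the bundle by the product of $\tau$ and the grading of $\mE$, leaving $S(N)$ ungraded. The Lichnerowicz formula \cite[Theorem 3.52]{BGV} states that
\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+\mR,\qquad
\mR=\frac{k^{TY}}{4}+\sum_{a<b}c(e_a)c(e_b)R(e_a,e_b),
\end{equation}
where $k^{TY}$ is the scalar curvature of $Y$. The Atiyah--Singer theorem \cite[Theorem 4.3]{BGV} states that
\[
\ind(D_+)=\pm\int_Y\Ah(TY)\ch(S(N))\big(\ch(\mE_+)-\ch(\mE_-)\big).
\]

We first show that this index is nonzero. By construction, $[\mE_+]-[\mE_-]\in K(Y)$ is the extension by zero of the class $[\mE,\Phi]$ supported on $Z$. On $\mM\cong V_0$, this class is the product of the Thom class and the pull-back of the compactly supported class $[E_+]-[E_-]$. Integration over the fibers takes the Chern character of the Thom class to $\pm\Ah(V_0)^{-1}$ \cite[Chapter III, \S 12]{LM}. This factor cancels the factor $\Ah(V_0)$ coming from \eqref{eq:TM}, and so by \eqref{eq:l}
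\begin{equation}\label{eq:index}
\ind(D_+)=\pm\int_{\mM}\Ah(T\mM)\ch(S(N))\ch[\mE,\Phi]=\pm I(l)\ne0.
\end{equation}

We now deform $D$ to an invertible operator. For $0<\rho<1$, choose a smooth function $\phi:[0,\infty)\to[0,\rho]$ with $\phi(0)=0$, $0\le\phi'\le1$, and $\phi=\rho$ on $[1,\infty)$. Set
\[
\lambda=\frac{3\eta}{1-\phi(r^2)},\qquad \mD=D+\tau\otimes\lambda\Phi.
\]
The operator $\mD$ is odd and self-adjoint. It differs from $D$ by a term of order zero, so $\ind(\mD_+)=\ind(D_+)$. By \eqref{eq:lich},
\[
\mD^2=\nabla^*\nabla+\Theta,\qquad
\Theta=\mR+\lambda^2r^2+\sum_ac(e_a)\tau\otimes\nabla_{e_a}(\lambda\Phi).
\]
We claim that, for $\rho$ close to $1$, the endomorphism $\Theta$ is positive at every point of $Y$.

Where $r<1$, the estimates \eqref{eq:key} apply. Differentiating $\Phi^2=r^2$ gives $|e_a(r^2)|\le2r|\nabla_{e_a}\Phi|$, and therefore $|e_a(\lambda)|\le\frac{2\lambda^2r}{3\eta}|\nabla_{e_a}\Phi|$. Hence
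\[
\sum_a|\nabla_{e_a}(\lambda\Phi)|\le\eta\lambda+\frac23\lambda^2r^2.
\]
Using $\mR>3\eta^2$ and $r^2\ge\phi(r^2)=1-3\eta/\lambda$, we obtain
\[
\Theta>3\eta^2+\frac13\lambda^2r^2-\eta\lambda
\ge3\eta^2+\frac13\lambda^2-2\eta\lambda=\frac13(\lambda-3\eta)^2\ge0.
\]

Where $r\ge1$, we have $\lambda=3\eta/(1-\rho)$ and $\dd\lambda=0$. The tensors $\mR$ and $\nabla\Phi$ do not depend on $\rho$, and $Y$ is compact. So $\Theta\ge\lambda^2-C_1\lambda-C_1$ with $C_1$ independent of $\rho$, and this is positive when $\rho$ is close to $1$.

The claim follows. It implies that $\ker\mD=0$, and hence that $\ind(D_+)=0$. This contradicts \eqref{eq:index} and proves Theorem~\ref{thm:main}. \qed

\begin{rem}
When $M$ is closed and $k^F>0$, the same proof applies with $E_+=M\times\mathbf C$, $E_-=0$ and $\chi=1$. It shows that the $\Ah$-genus of $M$ vanishes, which is the theorem of Connes \cite{Co86} if $F$ is spin, and of Zhang \cite{Z17} if $TM$ is spin.
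\end{rem}

\end{document}
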